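\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{main}{Main Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathscr V}
\newcommand{\CL}{\mathscr L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\title[Complexity of homotopy on toric varieties]{Complexity of homotopy on toric varieties: a global algorithm with the optimal constant}
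\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 65H10. Secondary 65H20, 14M25, 14Q20.}
\keywords{Sparse polynomials, homotopy algorithms, toric varieties, condition length, lower bounds}

\begin{document}

\begin{abstract}
Malajovich proved that a root of a sparse polynomial system can be followed inside one chart of a smooth toric variety in a number of steps linear in the condition length $\CL$. His constant is exponential in the degree, and the number of chart changes was not bounded.

We give one algorithm for all smooth toric varieties and all paths of non-degenerate roots. It takes $1+O\bigl((D+N)\sqrt N\,\CL\bigr)$ steps, where $D$ bounds the degree in each variable, $N$ is the number of monomials and the implied constant is absolute. The factor $(D+N)\sqrt N$ is optimal. Smoothness cannot be dropped: when the supports are equal, a bound in terms of $\CL$ exists if and only if the toric variety is smooth.
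\end{abstract}
\maketitle

\section{Introduction}

We study the cost of path-following for systems of Laurent polynomials
\[
\sum_{a\in A_i} f_{ia}\,Z_1^{a_1}\cdots Z_n^{a_n}=0,\qquad i=1,\dots,n,
\]
with prescribed finite supports $A_i\subset\ZZ^n$. By Bernstein's theorem \cite{Bernstein}, the generic number of roots in $(\CC\setminus\{0\})^n$ is a mixed volume, often far below the B\'ezout number. This makes the toric variety $\V$ of the supports a better place than projective space for tracking roots.

The model for such a study is the dense case. Shub \cite{Shub} proved that a path of roots of systems of degree $d$ can be followed with $O(1+d^{3/2}\CL)$ Newton steps, where $\CL$ is its length in the condition metric. Explicit step size rules were given in \cite{BL,DMS}. This bound holds for all paths, and the degree enters polynomially. Our aim is to find its exact sparse counterpart. Two obstructions are visible in one variable.

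\begin{example}
Take the support $\{0,1,D-1,D\}$ and the equations $Z^D=e^{\sqrt{-1}\,t}/D$, $0\le t\le 2\pi D$. A root path visits all $D$ roots of the initial equation, although its toric condition length is bounded independently of $D$. Next take the support $\{0,2,3\}$, whose toric variety has a cusp. The loop $Z^2=\epsilon e^{\sqrt{-1}\,t}$ exchanges two roots within condition length $O(\epsilon)$.
\end{example}

\subsection{What this paper is about}

The {\em condition length} of a path of systems $\bg_t$ with roots $\vv_t\in\V$ is
\[
\CL=\int_0^T\bigl(\|\dot\bg_t\|+\|\dot\vv_t\|\bigr)\,\mu(\bg_t,\vv_t)\dd t ,
\]
where speeds are measured in the Fubini--Study metric and $\mu$ is the toric condition number. The theory is due to Malajovich. In \cite{toric1} he bounded the number of steps by a similar integral, with an extra weight that is unbounded near toric infinity. In \cite{toric2} he used a renormalized condition number, which can be arbitrarily larger than $\mu$.

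The closest result to ours is the Main Theorem of \cite{toric3}. It covers a smooth $\V$ by finitely many open sets $U$, each with its own algorithm, and follows a path contained in $U$ in $C_U(1+\CL)$ steps. The constant obtained in \cite[Section 7]{toric3} is at least exponential in the degree and doubly exponential in $n$. The number of transitions between open sets is left unbounded \cite[Remark 1.4]{toric3}.

Our bounds involve only the quantities
\begin{equation}\label{constants}
\begin{gathered}
N=\sum_i\#A_i,\qquad D=\max_i\max_{a,a'\in A_i}\|a-a'\|_\infty,\\
K=D+N+5,\qquad \kappa=10^5K\sqrt N .
\end{gathered}
\end{equation}

\begin{main}\label{mainA}
There is one algorithm which, for all $n$ and all supports with $\V$ non-singular of dimension $n$, behaves as follows.
\begin{enumerate}[(a)]
\item {\bf Input:} the supports, a $C^1$ path of systems $(\bg_t)_{t\in[0,T]}$, and an approximate root of $\bg_0$, whose associated root extends to a path $\vv_t$ of non-degenerate roots of $\bg_t$.
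\item {\bf Output:} an approximate root of $\bg_T$ associated to $\vv_T$.
\item {\bf Cost:} the number of homotopy steps is at most
\[
1+100\int_0^T\bigl(\|\dot\bg_t\|+5\kappa\|\dot\vv_t\|\bigr)\mu(\bg_t,\vv_t)\dd t\ \le\ 1+500\,\kappa\,\CL .
\]
This is $1+O\bigl((D+N)\sqrt N\,\CL\bigr)$, with an absolute implied constant.
\end{enumerate}
\end{main}

\begin{remark}
The path may go anywhere in $\V$, including toric infinity. Approximate roots are those of Smale, in the charts of Section~\ref{sec:higher}; see Definition~\ref{def-approx}. Nothing depends on the parameterization of the path, so taking $T$ finite is harmless.
\end{remark}

\begin{remark}
A step consists of one Newton iteration, one choice of chart and one choice of the next time. The first two use a number of arithmetic operations and comparisons polynomial in $N$ and $\log D$, and $n$ exponentials. The fan of $\V$ is never computed. As in \cite{toric1,toric3}, the next time is the first one at which an explicit test fails, and we do not analyse the cost of locating it.
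\end{remark}

To state lower bounds, call {\em notion of approximate root} any rule that associates a root of $\ff$ to some of the pairs $(\ff,x)$. Here $x$ may be any kind of data, and the rule need not be computable. A path is {\em followed in $J$ steps} if there are $0=t_0<\dots<t_J=T$ and $x_1,\dots,x_J$ such that $\vv_t$ is associated to $(\bg_t,x_j)$ for all $t\in[t_{j-1},t_j]$. This is what our algorithm and the adaptive algorithms of \cite{toric1,toric3} achieve. A path {\em requires} more than $J$ steps if no notion of approximate root allows it to be followed in $J$ steps or fewer.

\begin{main}\label{mainB}\
\begin{enumerate}[(a)]
\item For each $n\ge3$ there is $c_n>0$ with the following property. Given integers $D\ge2$ and $2^{n-2}\le M\le(D+1)^{n-2}$, there are supports with this value of $D$, with $M\le N\le9M$ and with $\V$ non-singular of dimension $n$, and there are paths of arbitrarily large condition length $\CL$ that require more than $c_n(D+N)\sqrt N\,\CL$ steps.
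\item Let $A_1=\dots=A_n$, with $\V$ singular of dimension $n$. For every $J$ there is a path of non-degenerate roots in the torus, with $\CL\le1$, that requires more than $J$ steps.
\end{enumerate}
\end{main}

The root paths in (a) can be confined to an arbitrarily small neighborhood of one point. So the lower bound also applies to the largest of the local constants $C_U$. Part (b) shows that the constant in the next statement cannot in general be independent of $\mathcal K$. The statement is a global form of \cite[Remark 1.2]{toric3}.

\begin{corollary}\label{cor-singular}
For any supports with $\dim\V=n$, there is an algorithm, running on a resolution of $\V$, with the following property. For each compact set $\mathcal K$ of non-singular points of $\V$ there is $C_{\mathcal K}$ such that paths of non-degenerate roots in $\mathcal K$ are followed in at most $1+C_{\mathcal K}\CL$ steps.
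\end{corollary}

\begin{remark}
Several ingredients are borrowed. Charts that mix ordinary and logarithmic coordinates come from \cite{toric3}, which was motivated by the Cox coordinate homotopies of \cite{DTWY}. The normalization by the momentum and the shape of the recurrence come from \cite{toric1}, and the step count follows the scheme of \cite{Shub}. The walk in Section~\ref{sec:growth} is the parametric simplex method of Gass and Saaty \cite{GS}. The new ingredients of the upper bound are Theorems~\ref{th-growth} and~\ref{th-higher}.
\end{remark}

\subsection{General notations}

Let $V_i(Z)=(Z^a)_{a\in A_i}\in\CC^{A_i}$, where $\CC^{A_i}$ has the standard Hermitian norm. The variety $\V$ is the closure in $\prod_i\mathbb P(\CC^{A_i})$ of the set of points $([V_i(Z)])_i$, which we call the torus. It carries the product Fubini--Study metric. When $\V$ is smooth, $d$ denotes its Riemannian distance.

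A system $\ff$ is a tuple of non-zero row vectors $f_i$, each taken up to scaling, and the space of systems also carries the product Fubini--Study metric. The point $\xx=([x_i])_i$ is a root if $f_ix_i=0$ for $1\le i\le n$. Choose $\|x_i\|=1$, and represent tangent vectors at $\xx$ by tuples $W=(W_i)$ with $W_i\perp x_i$. At a non-singular point $\xx$, root or not, put
\begin{equation}\label{defmu}
\frac1{\mu(\ff,\xx)}=\min_{W\in T_\xx\V,\ \|W\|=1}\ \Bigl\|\Bigl(\frac{f_iW_i}{\|f_i\|}\Bigr)_{1\le i\le n}\Bigr\| .
\end{equation}
This is the condition number of \cite{toric3}. Clearly $\mu\ge1$. A root is {\em non-degenerate} if $\mu<\infty$.

In Sections~\ref{sec:dominant} to~\ref{sec:homotopy} there may be more than $n$ supports. The extra ones carry no equation, but they count in the definitions of $\V$, $N$ and $D$. This is used only for Corollary~\ref{cor-singular}. We always have $K\ge8$, so $\log K>2$.

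\subsection{Outline of the paper}

Section~\ref{sec:dominant} attaches coordinates to each point of $\V$ and proves a combinatorial estimate on the supports. Section~\ref{sec:higher} turns it into a higher derivative estimate, valid at every point with the same constant $\kappa$. The algorithm is described and analysed in Section~\ref{sec:homotopy}. The lower bounds are proved in Section~\ref{sec:lower}.

\section{Dominant coordinates}\label{sec:dominant}

\subsection{Vertices and frames}

Let $\Lambda\subset\ZZ^n$ be the group generated by the differences of points of a same support. Its rank is $\dim\V=n$. A {\em vertex} is a tuple $\theta=(\theta_i)$ such that some real linear form attains its minimum over each $A_i$ at $\theta_i$ only. Let $\Gamma_\theta$ be the monoid generated by the sets $B_i=A_i-\theta_i$.

The open set $\V_\theta\subset\V$ where all $x_{i\theta_i}\ne0$ is the affine toric variety of $\Gamma_\theta$, with affine coordinates $x_{ia}/x_{i\theta_i}$; see \cite[Chapters 1--2]{CLS}. We call $\theta$ {\em dominant} at $\xx$ if $|x_{i\theta_i}|=\max_a|x_{ia}|$ for all $i$. Every point of the torus has a dominant vertex, and hence by closure so does every point of $\V$. In particular the $\V_\theta$ cover $\V$.

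The dimension of the tangent space of $\V_\theta$ at the origin is the number of indecomposable elements of $\Gamma_\theta$. Hence $\V$ is non-singular if and only if each $\Gamma_\theta$ is generated by a basis $\eta_1,\dots,\eta_n$ of $\Lambda$. We assume this until Main Theorem~\ref{mainA} is proved, and call this basis the {\em frame} at $\theta$. Each $\eta_j$ belongs to some $B_i$, so in the original coordinates of $\ZZ^n$,
\begin{equation}\label{frame-size}
1\le\|\eta_j\|_\infty\le D .
\end{equation}
For $b=\sum b_j\eta_j\in B_i$ we have $b_j\in\mathbb N_0$, and we write $X^b=\prod X_j^{b_j}$. The maps
\[
\Omega_i(X)=(X^b)_{b\in B_i}
\]
identify $\CC^n$ with $\V_\theta$. The vertex $\theta$ is dominant exactly where all $|X_j|\le1$. A point of $\V$ will be stored as a vertex together with its coordinates $X$.

\begin{lemma}\label{lem-dominant}
From the coordinates of $\xx$ at some vertex, one can compute a dominant vertex, its frame and the new coordinates with a number of arithmetic operations and comparisons polynomial in $N$ and $\log D$.
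\end{lemma}

\begin{proof}
Order $\Lambda$ lexicographically by the key
\[
b\mapsto\Bigl(\sum_{X_j=0}b_j,\ \prod_{X_j\ne0}|X_j|^{-2b_j},\ b_1,\dots,b_n\Bigr).
\]
This total order is compatible with addition, and on any finite set it is induced by a real linear form. So the least elements $b^{(i)}$ of the $B_i$ define a vertex $\theta'$. Since $0\in B_i$, we have $|X^{b^{(i)}}|=\max_{b\in B_i}|X^b|$, and $\theta'$ is dominant.

Scan the non-zero elements of $\bigcup_i(B_i-b^{(i)})$ in increasing order, and keep those that are linearly independent of the previous ones. An element outside the frame is a sum of smaller frame vectors, so exactly the frame is kept. The coordinate attached to a frame vector $b-b^{(i)}$ is $X^b/X^{b^{(i)}}$. By Cramer's rule $|b_j|\le n!D^n$, so repeated squaring evaluates all the monomials within the stated cost.
\end{proof}

\subsection{Growth of linear forms on the supports}\label{sec:growth}

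The bound $n!D^n$ on the exponents is too large for estimating derivatives. The next result replaces it. In the application, $e^{-h(b)}$ is the size of a monomial and $u(b)$ is its logarithmic derivative. The Theorem then says that the large monomials control the small ones, with a loss that is only linear in $K$.

\begin{theorem}\label{th-growth}
Fix a vertex, with frame $(\eta_j)$ and shifted supports $B_i$. Let $h$ be a real linear form, non-negative on the frame, and let $u$ be a complex linear form. Let $\epsilon>0$ and $\epsilon_i\ge0$ satisfy $\sum_i\epsilon_i\le\epsilon$. Suppose that
\begin{enumerate}[(i)]
\item $|u(\eta_j)|\le K\epsilon$ for all $j$, and
\item $|u(b)|\le\epsilon_ie^{h(b)}$ for all $i$ and all $b\in B_i$ with $h(b)<\log K$.
\end{enumerate}
Then for all $i$ and all $b\in B_i$,
\[
|u(b)|\le3\epsilon+14K\epsilon\,\frac{h(b)}{\log K}.
\]
\end{theorem}

We first compare the frames at the two ends of an edge.

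\begin{lemma}\label{lem-pivot}
Let $\theta$ be a vertex with frame $(\eta_j)$. Let $\theta'\ne\theta$ be a vertex with $\theta_i'=\theta_i+l_i\eta_1$, $l_i\in\mathbb N_0$. Then $l_i\le D$, and the frame at $\theta'$ consists of $-\eta_1$ and of vectors $\eta_j+a_j\eta_1$, $j\ge2$, with $|a_j|\le2D$.
\end{lemma}

\begin{proof}
The monoids $\Gamma_\theta$ and $\Gamma_{\theta'}$ have the same image in $\Lambda/\ZZ\eta_1$, and it is freely generated by the classes of $\eta_2,\dots,\eta_n$. So each of these classes contains a vector $\eta_j+a_j\eta_1$ of the frame at $\theta'$. If $l_k>0$, then $-l_k\eta_1$ is a non-zero element of $\Gamma_{\theta'}$ with class zero. It must be a positive multiple of the remaining frame vector, which is primitive in $\Lambda$ and hence equals $-\eta_1$. The bounds on $l_i$ and $a_j$ follow from \eqref{frame-size} and the definition of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-growth}]
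Translate the supports so that $A_i=B_i$. It suffices to bound $\mathrm{Re}(zu(b))$ from above for each $|z|=1$. So we may take $u$ real and bound $u(b)$ from above. Put
\[
L=\log K,\qquad \lambda_*=\frac L{14K\epsilon},\qquad \varphi_\lambda=h-\lambda u .
\]
The hypotheses survive if we add to $h$ a small form that is positive on the frame, and the conclusion passes to the limit. So we may assume that $h$ is positive on the frame, and that no $\varphi_\lambda$ vanishes on two independent vectors of $\bigcup_i(B_i-B_i)$. Indeed, the second condition excludes only finitely many proper subspaces of forms $h$.

\step{1} We claim that if $0\le\lambda\le\lambda_*$ and $b$ minimizes $\varphi_\lambda$ on $B_i$, then
\begin{equation}\label{gap}
h(b)<L\quad\Longrightarrow\quad h(b)\le1\ \text{ and }\ u(b)\le3\epsilon_i .
\end{equation}
Since $0\in B_i$, we have $h(b)\le\lambda u(b)$. Then (ii) gives $h(b)e^{-h(b)}\le\lambda_*\epsilon<Le^{-L}$. But $te^{-t}\ge Le^{-L}$ on $[1,L]$. So $h(b)\le1$, and (ii) gives the bound on $u(b)$.

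\step{2} Let $\lambda$ increase from $0$ to $\lambda_*$. Except for finitely many values of $\lambda$, the minimizers of $\varphi_\lambda$ are unique and form a vertex $\theta$, initially $0$. At an exceptional value, $\varphi_\lambda$ is non-negative on the frame of the current vertex $\theta$ and vanishes on exactly one of its vectors, say $\eta$. Since $\varphi_\lambda(\eta)$ was positive just before, $u(\eta)>0$.

The minimizers on $B_i$ are then the points of $B_i\cap(\theta_i+\mathbb N_0\eta)$. The last of them, $\theta_i'=\theta_i+l_i\eta$, form the next vertex. There is an index $k$ with $\theta_k+\eta\in B_k$, and so $l_k\ge1$. Thus no $u(\theta_i)$ decreases, and $\sum_iu(\theta_i)$ increases by at least $u(\eta)$. By Lemma~\ref{lem-pivot}, the maximum of $|u|$ on the frame increases by at most $2Du(\eta)$. Starting from (i), we obtain at every vertex of the walk
\begin{equation}\label{frame-growth}
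u(\theta_i)\ge0\qquad\text{and}\qquad \max_{\text{frame at }\theta}|u|\le K\epsilon+2D\sum_iu(\theta_i).
\end{equation}

\step{3} We show by induction along the walk that $h(\theta_i)\le1$ and $u(\theta_i)\le3\epsilon_i$ for all $i$. Assume this for $\theta$, and let $\lambda\le\lambda_*$, $\eta$, $k$ and $\theta'$ be as in Step 2. By \eqref{frame-growth}, $u(\eta)\le(K+6D)\epsilon\le7K\epsilon$. Hence
\[
h(\eta)=\lambda u(\eta)\le L/2<L-1 .
\]
So \eqref{gap} applies to the minimizer $\theta_k+\eta$. It yields the much better bound $u(\eta)\le u(\theta_k+\eta)\le3\epsilon$. Therefore
\[
h(\theta_i')\le1+3D\lambda_*\epsilon\le1+L/2<L
\]
for all $i$, and \eqref{gap} applied to $\theta_i'$ completes the induction.

\step{4} The last vertex $\theta$ of the walk minimizes $\varphi_{\lambda_*}$. For $b\in B_i$ this gives
\[
u(b)\le u(\theta_i)+\frac{h(b)-h(\theta_i)}{\lambda_*}\le3\epsilon+\frac{h(b)}{\lambda_*}.\qedhere
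\]
\end{proof}

\section{A uniform Higher Derivative Estimate}\label{sec:higher}

\subsection{The chart centered at a point}

Fix $\xx\in\V$, with coordinates $X$ at a dominant vertex. Put $w_i=\|\Omega_i(X)\|$, so that $1\le w_i^2\le\#A_i$. For $U\in\CC^n$ and $b\in B_i$, let $\partial_UX^b$ be the derivative of $X^b$ in the direction $U$, and set
\[
m_i(U)=\frac1{w_i^2}\sum_{b\in B_i}\overline{X^b}\,\partial_UX^b,\qquad
\delta_{ib}(U)=\partial_UX^b-m_i(U)X^b .
\]
The Fubini--Study norm of $U$ as a tangent vector at $\xx$ is given by
\begin{equation}\label{norm}
\|U\|^2=\sum_i\frac1{w_i^2}\sum_{b\in B_i}|\delta_{ib}(U)|^2 .
\end{equation}
This is the norm used for $U$ in this section and the next.

Let $I=\{j:|X_j|\le1/K\}$ index the small coordinates. For $b\in B_i$ define
\[
k(b)=\sum_{j\in I}b_j,\qquad y_b=\prod_{j\notin I}X_j^{b_j},\qquad
\tau_{ib}(U)=\sum_{j\notin I}b_j\frac{U_j}{X_j}-m_i(U).
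\]
For $j\in I$, let $\mathcal B_j$ be the set of pairs $(i,b)$ with $b\in B_i$ and $k(b)=b_j=1$. It contains a pair $(i,\eta_j)$. Let $\sigma_j(U)$ be the average of $\tau_{ib}(U)$ over $\mathcal B_j$, with weights $|y_b|^2/w_i^2$. All of $m_i$, $\delta_{ib}$, $\tau_{ib}$ and $\sigma_j$ are linear in $U$.

\begin{definition}
The {\em chart centered at $\xx$} is $p_\xx(U)=([\Phi_i(U)])_i$, where
\[
\Phi_i(U)=\frac{e^{-m_i(U)}}{w_i}\,\Omega_i(\hat X(U))
\]
and
\[
\hat X_j(U)=\begin{cases}X_je^{U_j/X_j}&\text{if }j\notin I,\\
\bigl(X_j+U_j+X_j\sigma_j(U)\bigr)e^{-\sigma_j(U)}&\text{if }j\in I.\end{cases}
\]
\end{definition}

The map $\Phi=(\Phi_i)_i$ is entire, and $\hat X(U)=X+U+O(\|U\|^2)$. The entries of $D\Phi(0)U$ are $\delta_{ib}(U)/w_i$. So $D\Phi(0)$ is an isometry, and $D\Phi_i(0)U$ is orthogonal to the unit vector $\Phi_i(0)$. The twist by $\sigma_j$ has no first order effect. It is there to produce the orthogonality relation \eqref{orthogonal}, which is needed for the sharp dependence on $N$.

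\begin{theorem}[Higher derivative estimate]\label{th-higher}
At every point $\xx\in\V$,
\begin{equation}\label{quadratic}
\|\Phi(U)-\Phi(0)-D\Phi(0)U\|\le\kappa\|U\|^2\qquad\text{for }\|U\|\le1/\kappa,
\end{equation}
and $\frac1{p!}\|D^p\Phi(0)\|\le\kappa^{p-1}$ for all $p\ge2$.
\end{theorem}

\subsection{Proof of the Higher Derivative Estimate}

\begin{proof}[Proof of Theorem~\ref{th-higher}]
Let $R(U)=\Phi(U)-\Phi(0)-D\Phi(0)U$. It suffices to prove that
\begin{equation}\label{goal}
\|U\|\le1/\kappa\quad\Longrightarrow\quad\|R(U)\|\le1/\kappa .
\end{equation}
Indeed, the Schwarz lemma on complex lines then gives \eqref{quadratic}. Cauchy's estimates give $\frac1{p!}\|D^p\Phi(0)(U,\dots,U)\|\le\kappa^{p-1}\|U\|^p$, and on a Hilbert space the norm of a symmetric multilinear map equals its norm on the diagonal \cite{Banach}.

Fix $U$ with $\|U\|\le1/\kappa$ and drop it from the notation. Write $c=10^{-5}$, so that $1/\kappa=c/(K\sqrt N)$.

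\step{1} {\em Bound on $\tau_{ib}$.} Let $\rho_i^2=\sum_b|\delta_{ib}|^2$. By \eqref{norm} and Cauchy--Schwarz, $\sum_i\rho_i\le\sqrt N\|U\|\le c/K$. Since $\delta_{i0}=-m_i$ and $|X^b|\le1$, we have
\[
|m_i|\le\rho_i,\qquad|\partial_UX^b|\le2\rho_i\quad(b\in B_i).
\]
Taking $b=\eta_j$ gives $|U_j|\le2c/K$.

Define linear forms by $h(\eta_j)=-\log|X_j|$, $u(\eta_j)=U_j/X_j$ for $j\notin I$, and $h(\eta_j)=\log K$, $u(\eta_j)=0$ for $j\in I$. We apply Theorem~\ref{th-growth} with $\epsilon_i=2\rho_i$ and $\epsilon=2c/K$. Hypothesis (i) holds because $|X_j|>1/K$ for $j\notin I$. If $h(b)<\log K$, then $k(b)=0$ and $|\partial_UX^b|=e^{-h(b)}|u(b)|$, which gives (ii). Set $q(b)=h(b)/\log K$, and note that
\[
|y_b|K^{-k(b)}=K^{-q(b)},\qquad k(b)\le q(b).
\]
The Theorem yields $|u(b)|\le6c/K+28cq(b)$. Since $K\ge8$,
\begin{equation}\label{tau}
|\tau_{ib}|=|u(b)-m_i|\le c\,(1+28q(b)).
\end{equation}

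\step{2} {\em Bound on $\sigma_j$.} For $(i,b)\in\mathcal B_j$ write $q(b)=1+z$, so that $|y_b|=K^{-z}$. The total weight of $\mathcal B_j$ is at least $1/N$, because of the pair $(i,\eta_j)$. When $z>1$, the product of $z$ and its weight is at most $zK^{-2z}\le K^{-2}$, and there are at most $N$ such pairs. So the average of $z$ is at most $1+N^2/K^2\le2$, and the average of $q$ is at most $3$. By \eqref{tau}, $|\sigma_j|\le85c$. Put
\[
U_j'=U_j+X_j\sigma_j\quad(j\in I),\qquad\omega_{ib}=\tau_{ib}-\sum_{j\in I}b_j\sigma_j .
\]
Then
\begin{equation}\label{omega}
|U_j'|\le87c/K,\qquad|\omega_{ib}|\le c\,(1+113q(b)).
\end{equation}
The entry of $w_i\Phi_i(sU)$ with index $b$ is
\[
\phi_{ib}(s)=y_b\,e^{s\omega_{ib}}\prod_{j\in I}(X_j+sU_j')^{b_j},\qquad\text{with }\phi_{ib}'(0)=\delta_{ib}.
\]
The entries of $R(U)$ are $r_{ib}/w_i$, where $r_{ib}=\phi_{ib}(1)-\phi_{ib}(0)-\phi_{ib}'(0)$.

\step{3} {\em Entries with $q=q(b)\ge2$.} Let $\psi=c(1+200q)$. By \eqref{omega}, the Taylor coefficients of $\phi_{ib}$ are dominated by those of $|y_b|e^{|\omega_{ib}|s}\bigl((1+87cs)/K\bigr)^{k(b)}$, and hence by those of $K^{-q}e^{\psi s}$. So $|r_{ib}|\le\frac12K^{-q}\psi^2e^\psi$. This bound decreases for $q\ge2$, since its logarithmic derivative is at most $-\log K+1+200c$. Therefore
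\[
|r_{ib}|\le\tfrac12K^{-2}(401c)^2e^{401c}\le0.9\,c/K^2 .
\]
As $N\le K$, these entries of $R(U)$ have total norm at most $0.9\,c\sqrt N/K^2\le0.9/\kappa$.

\step{4} {\em Entries with $q(b)<2$.} Here $k(b)\le1$, and $\omega=\omega_{ib}$ satisfies $|\omega|\le227c$. If $k(b)=0$, then $\delta_{ib}=y_b\omega$ and
\[
|r_{ib}|=|y_b(e^\omega-1-\omega)|\le|\omega|\,|\delta_{ib}| .
\]
If $k(b)=1$, then $(i,b)$ lies in exactly one $\mathcal B_j$. In this case $r_{ib}=y_bX_j(e^\omega-1-\omega)+y_bU_j'(e^\omega-1)$, and so
\[
|r_{ib}|^2\le5|\omega|^2\,|y_b|^2\bigl(|\omega X_j|^2+|U_j'|^2\bigr).
\]
On the whole of $\mathcal B_j$ we have $\delta_{ib}=y_b(\omega_{ib}X_j+U_j')$, and $\omega_{ib}=\tau_{ib}-\sigma_j$ has weighted average zero. The cross terms therefore cancel:
\begin{equation}\label{orthogonal}
\sum_{(i,b)\in\mathcal B_j}\frac{|y_b|^2}{w_i^2}\bigl(|\omega_{ib}X_j|^2+|U_j'|^2\bigr)=\sum_{(i,b)\in\mathcal B_j}\frac{|\delta_{ib}|^2}{w_i^2}.
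\end{equation}
By \eqref{norm}, the entries with $q(b)<2$ have total norm at most $227\sqrt5\,c\,\|U\|\le0.1/\kappa$. Together with Step 3 this proves \eqref{goal}.
\end{proof}

\section{Global homotopy}\label{sec:homotopy}

\subsection{Newton iteration and the recurrence}

In the chart centered at $\xx$, the system $\ff$ becomes $F(U)=\bigl(f_i\Phi_i(U)/\|f_i\|\bigr)_{1\le i\le n}$. By \eqref{defmu}, $\mu(\ff,\xx)=\|DF(0)^{-1}\|$. When this is finite, let $U_1=-DF(0)^{-1}F(0)$ and define
\[
\mathcal N(\ff,\xx)=p_\xx(U_1),\qquad\beta(\ff,\xx)=\|U_1\|,\qquad\alpha(\ff,\xx)=\kappa\,\mu(\ff,\xx)\,\beta(\ff,\xx).
\]
Otherwise put $\alpha=\infty$. The Newton iterate $\mathcal N(\ff,\xx)$ has coordinates $\hat X(U_1)$, and Lemma~\ref{lem-dominant} supplies a dominant vertex for it.

\begin{proposition}\label{prop-newton}
Write $\mu,\beta,\alpha$ for the values at $(\ff,\xx)$, and assume $\mu<\infty$.
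\begin{enumerate}[(a)]
\item If $\alpha\le1/18$, then $F$ has a unique zero $U_*$ with $\|U_*\|\le1/(10\kappa\mu)$. The root $\vv=p_\xx(U_*)$, said to be {\em associated} to $\xx$, satisfies
\[
d(\xx,\vv)\le\tfrac53\beta,\qquad d(\mathcal N(\ff,\xx),\vv)\le3\alpha\beta .
\]
\item If $\vv$ is a root of $\ff$ and $\kappa\mu\,d(\xx,\vv)\le1/30$, then $\beta\le\frac53d(\xx,\vv)$, and $\vv$ is associated to $\xx$.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{sec:prelim}.

\begin{definition}\label{def-approx}
The point $\xx$ is an {\em approximate root} of $\ff$ if $\alpha(\ff,\xx)\le1/100$.
\end{definition}

By Theorem~\ref{th-higher} and $\mu\ge1$, Smale's invariant satisfies
\[
\gamma(F,0)=\sup_{p\ge2}\Bigl\|\tfrac1{p!}DF(0)^{-1}D^pF(0)\Bigr\|^{1/(p-1)}\le\kappa\mu .
\]
So $\beta\gamma\le1/100$ at an approximate root. By Smale's alpha theorem \cite[Chapter 8]{BCSS}, Newton's method for $F$ then converges quadratically from $0$ to a zero of norm at most $2\beta$, which must be $U_*$.

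\begin{definition}[Global homotopy]\label{def-homotopy}
Start from $t_0=0$ and an approximate root $\xx_0$ of $\bg_0$. While $t_j<T$, set
\begin{align*}
\xx_{j+1}&=\mathcal N(\bg_{t_j},\xx_j),\\
t_{j+1}&=\min\bigl(T,\ \inf\{t>t_j:\alpha(\bg_t,\xx_{j+1})\ge1/100\}\bigr).
\end{align*}
When $t_J=T$, return $\xx_J$.
\end{definition}

\subsection{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem-metric}\
\begin{enumerate}[(a)]
\item On the ball $\|U\|\le1/(10\kappa)$, the map $p_\xx$ multiplies lengths of tangent vectors by a factor between $3/4$ and $5/4$.
\item For all systems $\ff,\ff'$ and all $\xx,\xx'\in\V$,
\[
\Bigl|\frac1{\mu(\ff,\xx)}-\frac1{\mu(\ff',\xx')}\Bigr|\le d(\ff,\ff')+5\kappa\,d(\xx,\xx').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\kappa\|U\|\le1/10$. Theorem~\ref{th-higher} gives
\begin{equation}\label{DPhi}
\|D\Phi(U)-D\Phi(0)\|\le(1-r)^{-2}-1\le2.4\,r
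\end{equation}
and $\|\Phi(U)-\Phi(0)\|\le1.1\|U\|\le10^{-4}r$. For a non-zero vector $y$, let $P(y)$ be $\|y\|^{-1}$ times the orthogonal projection onto $y^\perp$. The derivative of $P$ has norm at most $2/\|y\|^2$. The derivative of $p_\xx$ at $U$ is represented by $S(U)=\bigl(P(\Phi_i(U))D\Phi_i(U)\bigr)_i$. It follows that $\|S(U)-S(0)\|\le2.5\,r$. As $S(0)$ is an isometry, this proves (a).

For a unit vector $W$, the unit vectors $S(U)W/\|S(U)W\|$ and $S(0)W$ differ by at most $5r$. As $W$ varies, they run through the unit tangent vectors at $p_\xx(U)$ and at $\xx$. So by \eqref{defmu}, the values of $1/\mu(\ff,\cdot)$ at these two points differ by at most $5\kappa\|U\|$. Thus $1/\mu(\ff,\cdot)$ has pointwise Lipschitz constant at most $5\kappa$ at every $\xx$, and it is $5\kappa$-Lipschitz for $d$. The dependence on $\ff$ follows from \eqref{defmu} by choosing unit representatives with $\|f_i-f_i'\|\le d(\ff,\ff')$.
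\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-newton}]
Let $G=DF(0)^{-1}F$, so that $G(0)=-U_1$. On the ball $\mathcal D$ of radius $1/(10\kappa\mu)$, \eqref{DPhi} gives $\|DG-\mathrm{Id}\|\le1/4$. So $U\mapsto U-G(U)$ is $\frac14$-Lipschitz on $\mathcal D$, and $G$ has at most one zero there.

(a) This contraction maps the ball of radius $\frac43\beta$, which lies in $\mathcal D$, into itself. So $U_*$ exists and $\|U_*\|\le\frac43\beta$. By \eqref{quadratic},
\[
\|U_1-U_*\|=\|G(U_*)-G(0)-U_*\|\le\kappa\mu\|U_*\|^2\le\tfrac{16}9\alpha\beta .
\]
Both distance bounds now follow from Lemma~\ref{lem-metric}(a).

(b) By Lemma~\ref{lem-metric}(a), $p_\xx$ is a local diffeomorphism on $\mathcal D$. A shortest path from $\xx$ to $\vv$ lifts to a path from $0$ of length at most $\frac43d(\xx,\vv)$, too short to leave $\mathcal D$. Its endpoint $U$ is the zero of $G$ in $\mathcal D$. Finally $\beta=\|G(U)-G(0)\|\le\frac54\|U\|\le\frac53d(\xx,\vv)$, so $\alpha\le1/18$.
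\end{proof}

\subsection{Proof of Main Theorem~\ref{mainA}}

\begin{proof}
Let $\mu_t=\mu(\bg_t,\vv_t)$ and $\chi(t,\xx)=\kappa\mu_t\,d(\xx,\vv_t)$. We use two facts.
\begin{enumerate}[(I)]
\item If $\xx$ is an approximate root of $\bg_t$ associated to $\vv_t$, then $\chi(t,\xx)\le1/54$ and $\chi(t,\mathcal N(\bg_t,\xx))\le1/3000$.
\item If $\chi(t,\xx)\le1/35$, then $\mu(\bg_t,\xx)$ is finite, $\vv_t$ is associated to $\xx$, and $\alpha(\bg_t,\xx)\le2\chi(t,\xx)$.
\end{enumerate}
In (I), Proposition~\ref{prop-newton}(a) and Lemma~\ref{lem-metric}(b) give $\mu_t\le\frac{10}9\mu(\bg_t,\xx)$. The two distance bounds of the Proposition then give the claim. In (II), Lemma~\ref{lem-metric}(b) gives $\mu(\bg_t,\xx)\le\frac76\mu_t$, so Proposition~\ref{prop-newton}(b) applies.

\step{1} {\em Correctness.} Suppose that $\xx_j$ is an approximate root of $\bg_{t_j}$ associated to $\vv_{t_j}$. By (I), $\chi(t_j,\xx_{j+1})\le1/3000$. Let $t\in[t_j,t_{j+1}]$ be such that $\chi(\cdot,\xx_{j+1})\le1/35$ on $[t_j,t]$. By (II), $s\mapsto\alpha(\bg_s,\xx_{j+1})$ is continuous on this interval and starts below $1/100$. By the choice of $t_{j+1}$ it does not exceed $1/100$. So $\xx_{j+1}$ is an approximate root of $\bg_t$ associated to $\vv_t$, and (I) gives $\chi(t,\xx_{j+1})\le1/54$.

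Hence the continuous function $\chi(\cdot,\xx_{j+1})$ never reaches $1/35$ on $[t_j,t_{j+1}]$. It follows that $\xx_{j+1}$ is an approximate root associated to $\vv_t$ on the whole interval. Correctness follows by induction.

\step{2} {\em Cost.} Put
\[
\mathcal I_j=\int_{t_j}^{t_{j+1}}\bigl(\|\dot\bg_t\|+5\kappa\|\dot\vv_t\|\bigr)\mu_t\dd t .
\]
By Lemma~\ref{lem-metric}(b), $\log\mu_t$ is Lipschitz and its derivative is bounded by the integrand. Suppose that $\mathcal I_j\le1/100$. Then $\mu_t$ varies by a factor of at most $e^{1/100}$ on $[t_j,t_{j+1}]$, and the triangle inequality gives
\[
\chi(t_{j+1},\xx_{j+1})\le e^{1/100}\Bigl(\frac1{3000}+\frac1{500}\Bigr)<\frac1{400}.
\]
By (II), $\alpha(\bg_t,\xx_{j+1})<1/200$ for $t$ near $t_{j+1}$. This forces $t_{j+1}=T$. So every step but the last has $\mathcal I_j>1/100$, which proves item (c).
\end{proof}

\begin{remark}
The infimum in Definition~\ref{def-homotopy} need not be found exactly. The proof allows any earlier time at which $\alpha\ge1/200$.
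\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor-singular}]
A normal toric variety has a projective toric resolution that is an isomorphism over its non-singular locus \cite[Theorem 11.1.9]{CLS}. Apply this to the normalization of $\V$. We get a smooth projective toric variety $\V'$ and a map $\V'\to\V$ that is an isomorphism over the non-singular locus of $\V$. Let $A_{n+1}\subset\Lambda$ be a set of characters that embeds $\V'$ in projective space. The toric variety of $(A_1,\dots,A_{n+1})$ is the graph of $\V'\to\V$, so it is smooth and Main Theorem~\ref{mainA} applies to it. Over $\mathcal K$, its metric is equivalent to that of $\V$. Hence so are the two condition numbers and the two condition lengths.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both parts of Main Theorem~\ref{mainB} come from short loops with non-trivial monodromy.

\begin{lemma}\label{lem-loop}
Suppose that a smooth loop of systems permutes two or more roots cyclically, and that each of the corresponding lifts is non-degenerate with condition length at most $\ell$. Then going $k$ times around the loop gives a path with $\CL\le k\ell$ that requires more than $k$ steps.
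\end{lemma}

\begin{proof}
At the two ends of a lap the systems are equal and the roots are different. One $x_j$ cannot serve for both ends. So each lap has a subdivision point in its interior.
\end{proof}

\subsection{Optimality of the constant}

\begin{proof}[Proof of Main Theorem~\ref{mainB}(a)]
Name the variables $Y=(Y_1,\dots,Y_{n-2})$, $Y_0$ and $X$. Let $Q=\{0,D\}^{n-2}$, choose $Q\subset R\subset\{0,\dots,D\}^{n-2}$ with $\#R=M$, and put $\Sigma(Y)=\frac1M\sum_{r\in R}Y^r$. The supports, and a family of systems $\bg$ depending on $\zeta\in\CC$, are given below. Here $1\le j\le n-2$, $q$ runs through $Q$ and $r$ runs through $R$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\text{monomials}&\text{polynomial}\\\hline
A_j&1,\ Y_j,\ Y_j^{D-1},\ Y_j^D&Y_j^D-1\\
A_{n-1}&Y^r,\ Y_0Y^r,\ XY^q,\ XY_0Y^q&(Y_0-1)\Sigma(Y)\\
A_n\text{ if }D\ge M&Y^r,\ XY^q,\ X^DY^q&X^D-X-\zeta\,\Sigma(Y)\\
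A_n\text{ if }D<M&Y^q,\ X^2Y^r&X^2\Sigma(Y)-\zeta
\end{array}
\]
Then $M\le N\le9M$. All the Newton polytopes are boxes parallel to the axes. At each vertex, $A_1,\dots,A_{n-1}$ supply the $n$ inward unit vectors. So $\V$ is non-singular.

Let $\vv(X)$ be the point with $Y_0=Y_1=\dots=Y_{n-2}=1$ and last coordinate $X$. It is a root for $\zeta=\zeta(X)$, where $\zeta(X)=X^D-X$ in the first case and $\zeta(X)=X^2$ in the second. This function has a simple critical point $X_*$, namely $D^{-1/(D-1)}$ in the first case and $0$ in the second. From now on $X\ne X_*$ lies in a sufficiently small neighborhood of $X_*$. The neighborhood may depend on $D$ and $M$, but the constants hidden in $\lesssim$ depend only on $n$.

For a tangent vector $U=(U_Y,U_{Y_0},U_X)$ at $\vv(X)$, put $\nu=D\|U_Y\|_\infty+|U_{Y_0}|$. Its Fubini--Study norm satisfies
\begin{equation}\label{ex-norm}
\|U\|\le\sum_i\frac{\|DV_i\,U\|}{\|V_i\|}\lesssim\nu+\frac{|U_X|}{\sqrt M}.
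\end{equation}
Indeed, differentiation in $Y$ and $Y_0$ multiplies each monomial by a factor $\lesssim\nu$. For $i=n-1$, and for $i=n$ in the first case, $\|\partial_XV_i\|\lesssim1$ and $\|V_i\|\ge\sqrt M$; here we use $DX_*^{D-1}=1$. In the second case $\partial_XV_n$ vanishes at $X_*$.

To bound $\mu$, suppose that $|g_i\,DV_i\,U|\le\|g_i\|\,\|V_i\|$ for all $i$. The first $n-1$ of these inequalities give $\nu\lesssim1$. The last one then gives
\[
|\zeta'(X)|\,|U_X|\lesssim\|g_n\|\,\|V_n\| .
\]
In the first case $\|g_n\|\,\|V_n\|\lesssim\sqrt M$ and $\zeta''(X_*)=(D-1)/X_*\ge D/2$. In the second case $\|g_n\|\,\|V_n\|\lesssim1/\sqrt M$ and $\zeta''=2$. In both cases \eqref{ex-norm} yields
\[
\mu\lesssim\frac1{\max(D,M)\,|X-X_*|}.
\]
Moreover $\|\partial_X\vv\|\lesssim1/\sqrt M$ by \eqref{ex-norm}, while $\|\partial_X\bg\|\to0$ as $X\to X_*$.

Choose a local coordinate $s$ at $X_*$ with $\zeta(X)=\zeta(X_*)+s^2$. The element of condition length is at most $\ell_0\,|\mathrm ds|/|s|$, with
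\begin{equation}\label{fold}
\ell_0\lesssim\frac1{\max(D,M)\sqrt M}\lesssim\frac1{(D+N)\sqrt N}.
\end{equation}
A small circle of values $\zeta$ around $\zeta(X_*)$ exchanges the roots with coordinates $s$ and $-s$. Each lift has condition length at most $\pi\ell_0$. Lemma~\ref{lem-loop} finishes the proof.
\end{proof}

\begin{remark}
Straight segments give the same bound, if an approximate root is required to be at least twice as far from every other root as from its associated root. Ours have this property, by Proposition~\ref{prop-newton}. Near $X_*$, distances between the roots above are asymptotically proportional to distances in $s$. Suppose that one point serves for two real values $0<s'<s$. Up to factors $1+o(1)$, it lies within $3s'$ of $\vv(X_*)$, and then $2(s-3s')\le s+3s'$. Hence $s\le10s'$. So for small $s_0$, the segment $\zeta=\zeta(X_*)+s^2$, $10^{-k}s_0\le s\le s_0$, takes at least $k$ steps. Its condition length is at most $3k\ell_0$, with $\ell_0$ as in \eqref{fold}.
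\end{remark}

\subsection{Singular toric varieties}

\begin{proof}[Proof of Main Theorem~\ref{mainB}(b)]
Let $A$ be the common support. Choose a vertex $\theta$ for which $\Gamma_\theta$ is not generated by a basis of $\Lambda$, and let $E=(A-\theta_1)\setminus\{0\}$. Take a linear form that is at least $1$ on $E$. Scan $E$ in increasing order of this form, keeping the vectors that are independent of the previous ones. This gives a basis $\eta_1,\dots,\eta_n\in E$ of $\mathbb Q^n$.

Write $b=\sum b_j\eta_j$, and $h_j=h(\eta_j)$ for a real linear form $h$. The form we started with shows that the polyhedron
\[
\mathcal C=\{h:\ h_j\ge1\text{ for all }j,\ \text{ and }h(b)\ge h_j\text{ whenever }b\in E,\ b_j\ne0\}
\]
is not empty.

\step{1} {\em Scaling.} For $h\in\mathcal C$, $0<\epsilon<1$ and $z\in\CC^n$, consider the point of the torus with affine coordinates $v_b=\epsilon^{h(b)}e^{\sum b_jz_j}$, $b\in E$. Near it, the $X_j=v_{\eta_j}$ are local coordinates on $\V$. Keep $z$ in a compact set and let $\epsilon\to0$. Then $v_b=O(\epsilon)$. By the definition of $\mathcal C$, the derivatives $\partial v_b/\partial X_j=b_jv_b/X_j$ stay bounded.

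We shall construct a loop of systems, affine in the $v_b$, with these properties:
\begin{itemize}
\item only the constant terms move, and they are $O(\epsilon)$ with speed $O(\epsilon)$;
\item the other coefficients do not depend on $\epsilon$;
\item two or more roots are permuted cyclically, along paths $z(t)$ that do not depend on $\epsilon$;
\item along these paths, the Jacobian determinant with respect to $X$ is non-zero and does not depend on $\epsilon$.
\end{itemize}
The Jacobian matrix is then bounded, and so is its inverse. Hence $\mu=O(1)$, and each lift has condition length $O(\epsilon)$. Lemma~\ref{lem-loop} then gives the result.

\step{2} {\em Some $b\in E$ has a coordinate $b_k\notin\ZZ$.} Take any $h\in\mathcal C$ and the equations $X_j=\epsilon^{h_j}$ for $j\ne k$ and $X_k=\epsilon^{h_k}e^{2\pi\sqrt{-1}\,t}$. One lap multiplies each affine coordinate by a root of unity, and it multiplies $v_b$ by $e^{2\pi\sqrt{-1}\,b_k}\ne1$. This is the required loop.

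\step{3} {\em All coordinates are integers.} Then $(\eta_j)$ is a basis of $\Lambda$. By the choice of $\theta$, some $b^-\in E$ has a coordinate $b^-_l<0$. For $h\in\mathcal C$, let $H=\max_jh_j$ and $\mathcal J=\{j:h_j=H\}$. We claim that there are $h\in\mathcal C$ and $b\in E$ such that $h(b)=H$ and $(b_j)_{j\in\mathcal J}$ is neither zero nor a standard basis vector.

Suppose not. Consider a defining inequality $h(b)\ge h_j$ that is an equality at some $h\in\mathcal C$. If $(b_i)_{i\in\mathcal J}$ is zero, then $j\notin\mathcal J$. If it is non-zero, then $h_j=h(b)\ge H$, so $j\in\mathcal J$ and $(b_i)_{i\in\mathcal J}$ is the standard basis vector of index $j$. In both cases $h(b)-h_j$ does not involve the variables indexed by $\mathcal J$. So those variables can be perturbed without leaving $\mathcal C$, as long as they stay at least $1$.

It follows that the minimum of $\sum h_j$ over $\mathcal C$ is attained at $(1,\dots,1)$. Starting from there, increase $h_l$ alone. The index $l$ stays in $\mathcal J$ and $\mathcal C$ is closed, so we never leave $\mathcal C$. But $h(b^-)\to-\infty$, a contradiction. The claim is proved.

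For such $h$ and $b$, there is a set $I\subset\mathcal J$ of one or two indices with $p=\sum_{j\in I}b_j\notin\{0,1\}$. Fix $k\in I$ and consider the equations
\[
X_j=\epsilon^{h_j}\ \ (j\notin I),\qquad X_j=X_k\ \ (j\in I\setminus\{k\}),\qquad v_b-pX_k=\epsilon^H\zeta .
\]
With $X_k=\epsilon^Hx$ they reduce to $x^p-px=\zeta$, and the Jacobian determinant is $\pm p(x^{p-1}-1)$. Since $p(p-1)\ne0$, the point $x=1$ is a simple critical point. A fixed small circle of values $\zeta$ around $1-p$ exchanges two roots, and it has all the properties listed in Step 1.
\end{proof}

\section{Final remarks}

On a smooth toric variety, the cost of path-following is bounded by the condition length times a small polynomial in the degree and the number of monomials. The bound includes all changes of chart, so the separate count asked for in \cite[Section 8]{toric3} is no longer needed for this purpose. We made no effort to reduce the numerical constants. The following questions are not settled here.
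\begin{enumerate}
\item Main Theorem~\ref{mainB}(a) fixes $n\ge3$ and takes $N=O((D+1)^{n-2})$. What is the best constant when $D$ is bounded and $n$ grows?
\item Main Theorem~\ref{mainB}(b) treats equal supports. Which tuples of unequal supports with singular $\V$ admit a bound $C(1+\CL)$?
\item What are the arithmetic cost of the step size selection and the precision needed, for instance along straight segments?
\end{enumerate}

\end{document}
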